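# Existence and uniqueness of asymptotically free trajectories in $\mathbb Z_2$-Yukawa-QCD models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotically free solutions of the nonlinear functional renormalization group equation for the Higgs potential in $\mathbb Z_2$-Yukawa-QCD models. Earlier work approximated such solutions by quasi-fixed points and proposed a two-parameter family in addition to the perturbative Cheng-Eichten-Li solution. We treat the scale-dependent equation itself, for general regulators and with no condition at large fields. We prove that every potential which becomes flat in the ultraviolet has the Cheng-Eichten-Li asymptotics, so the additional quasi-fixed points approximate no trajectory. The argument extends to gauged $O(N)$ scalar sectors. We then construct the trajectories that do exist, as global and stable solutions. Among potentials that stay away from the pole of the regularized propagator, they are unique up to the scalar mass parameter.

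## I. Introduction

A gauged Yukawa model can be valid at all scales if its couplings vanish at high energies. Nonabelian gauge couplings do so under mild conditions [1], whereas a scalar self-interaction tends to run into a Landau pole. Cheng, Eichten, and Li (CEL) showed that Yukawa interactions can prevent this [2]. The resulting one-loop conditions remain the standard tool for building asymptotically free (AF) models [3].

These conditions are restrictive, and it matters whether they are necessary. Gies and Zambelli proposed that they can be evaded by keeping the full scalar potential and generalizing its boundary conditions [4]. Gies, Sondenheimer, Ugolotti, and Zambelli applied this idea to the $\mathbb Z_2$-Yukawa-QCD model [5]. They gave evidence that the CEL potential is globally stable, and they reported a further two-parameter family of AF solutions. They later extended the analysis to general regulators and to the nonabelian sector of the standard model [6].

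These constructions use quasi-fixed points (QFPs): one rescales the potential by a power of a running coupling and sets its scale derivative to zero. A QFP solves an ordinary differential equation at each scale. Whether a solution of the flow equation lies near it is a separate question.

Related work concerns purely scalar theories. Morris and Bridle showed that the nonpolynomial eigenperturbations of Halpern and Huang [7] do not emanate from the Gaussian fixed point [8]. Felder constructed fixed points of the local potential approximation rigorously [9]. Kopper obtained AF solutions of the hierarchy of $n$-point functions at vanishing field, and Wang and Kopper proved mean-field triviality for quartic bare actions [10]. Existence results local in the scale are also available [11]. To our knowledge, the AF solutions of the nonlinear flow with matter loops, defined for all real fields, have been neither constructed nor classified.

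In the present work we do both, for the flow equation used in Ref. [5].

* Theorem 1 shows that the one-loop conditions are necessary. If the potential becomes flat at each fixed field value, the $\phi^6$ coupling is of third order in the marginal couplings, and the quartic coupling follows its one-loop equation. The unstable perturbative branch is excluded as well. This rules out the new families of Ref. [5].
* Theorem 2 shows that the CEL solution exists as a stable solution of the nonlinear equation, along every AF trajectory of the Yukawa coupling. Its only free parameter is the scalar mass.

Our methods adapt known ideas. The freezing of the flow at large fields was emphasized in Ref. [8]. The reduction to a marginal mode has a counterpart in the blow-up theory of semilinear heat equations [12]. Our curvature estimate uses Kruzhkov's doubling of variables [13] and is in the spirit of small-perturbation regularity theory [14]. The mass is tuned by a continuity argument, as for hierarchical models [15].

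Section II recalls the one-loop analysis, and Sec. III sets up the functional flow. In Sec. IV we control large fields, and in Sec. V the higher-dimensional couplings. The classification follows in Sec. VI and the construction in Sec. VII. We conclude in Sec. VIII.

## II. Asymptotic freedom at one loop

The model contains a real scalar and $N_f$ Dirac fermions in the fundamental representation of $\mathrm{SU}(N_c)$. One flavor has a Yukawa coupling $h\neq0$. We take $N_c+9/(2N_c)<N_f<11N_c/2$, the window in which $h$ can be AF [5]. With a suitable origin of $t=\log k$,
$$g_s^2=\frac{24\pi^2}{(11N_c-2N_f)\,t},\qquad \partial_th^2=\frac{h^2}{16\pi^2}\Big[(3+2N_c)h^2-6\frac{N_c^2-1}{N_c}g_s^2\Big].$$
The AF solutions are
$$\frac1{h^2}=\frac tH+C_ht^\nu,\qquad \nu=\frac{9(N_c^2-1)}{N_c(11N_c-2N_f)}>1,\qquad H=\frac{16\pi^2(\nu-1)}{3+2N_c},\tag{1}$$
with $C_h\ge0$. For $C_h=0$ the Yukawa coupling is locked to $g_s$. In all cases $h^2\le H/t$, and $\vartheta=-t\,\partial_t\log h^2$ lies in $[1,\nu]$.

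The scalar anomalous dimension is $\eta=N_ch^2/(8\pi^2)$. The one-loop flow of the quartic coupling is
$$\partial_t\lambda=b\lambda^2+2\eta\lambda-s_0h^4,\qquad b=\frac9{16\pi^2},\quad s_0=\frac{N_c}{4\pi^2}.\tag{2}$$
For $C_h=0$, the CEL solution is $\lambda=\hat\lambda^+h^2$, where $\hat\lambda^+$ is the positive root of
$$b\hat\lambda^2+(s_0+1/H)\hat\lambda-s_0=0.$$
In particular $\hat\lambda^+\le s_0H$. For $N_c=3$ and $N_f=6$, one finds $\hat\lambda^+=(\sqrt{673}-25)/6$.

## III. Functional flow of the scalar potential

### A. Flow equation

We allow for $N$ scalar components and several matter loops. With $\rho=\phi^2/2$ and $c=1/(32\pi^2)$, the Wetterich equation [16] for the dimensionless potential is
$$\partial_tu=-4u+(2+\eta)\rho u'+c\Big[\ell(u'+2\rho u'')+(N-1)\ell(u')+\sum_jn_j\ell_j(\gamma_j\rho)\Big].\tag{3}$$
As in Ref. [5], anomalous dimensions inside the threshold functions are dropped. The $\mathbb Z_2$ model has $N=1$ and one matter loop, with $n_1=-4N_c$, $\gamma_1=h^2$, and $\ell_1=\ell_F$.

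We assume that each threshold function has the form of a regularized momentum integral,
$$\ell(\omega)=\int\frac{d\mu(p)}{p+\omega},\qquad \ell(0)<\infty,\qquad \ell''(0)=2.$$
Here $\mu$ is a positive measure supported in $[\omega_*,\infty)$ for some $\omega_*>0$, and the last condition is one-loop universality. Thus $\ell$ is positive, decreasing, and convex, and $(1+\omega)^n\ell^{(n)}(\omega)$ is bounded for $\omega\ge0$. The piecewise linear regulator [17] gives $\ell=\ell_F=1/(1+\omega)$.

The functions $\gamma_j(t)\ge0$ and $\eta(t)$ are smooth, and we assume
$$t\gamma_j\to\gamma_{j0},\qquad t\eta\to\eta_0,\qquad \gamma_j+|\partial_t\gamma_j|+|\eta|+|\partial_t\eta|\le C\gamma.\tag{4}$$
Here $\gamma(t)>0$ is a decreasing function with $\gamma\le C/t$ and $|\partial_t\gamma|\le C\gamma/t$. For the $\mathbb Z_2$ model we take $\gamma=h^2$, and otherwise $\gamma=1/t$ will do. We work at $t\ge T$, with $T$ so large that $|\eta|\le1/20$.

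An **AF trajectory** is a solution of Eq. (3) with three properties:

1. It is smooth in $(t,\phi)\in[T,\infty)\times\mathbb R^N$.
2. The arguments of $\ell$ exceed $-\omega_*$, so that the equation is defined.
3. For each fixed $\rho$, $u(t,\rho)-u(t,0)\to0$ as $t\to\infty$.

We assume neither stability, nor a growth condition, nor a rate of convergence. By parabolic regularity [18], one continuous derivative in $t$ and two in $\phi$ already imply smoothness.

The couplings $m=u'(0)$, $\lambda=u''(0)$, and $\lambda_3=u'''(0)$ obey the exact equations
$$\partial_tm=-(2-\eta)m+c\Big[(N+2)\lambda\,\ell'(m)+\sum_jn_j\gamma_j\ell_j'(0)\Big],\tag{5}$$
$$\partial_t\lambda=2\eta\lambda+c\big[(N+8)\lambda^2\ell''(m)+(N+4)\lambda_3\ell'(m)\big]+s,\tag{6}$$
where $s=2c\sum_jn_j\gamma_j^2$. We put $b=2c(N+8)$, which agrees with Eq. (2) for $N=1$. In the QFP construction, $\lambda_3$ is a free parameter at least of order $h^4$. Our main task is to bound it.

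### B. Parabolic form

Let $\zeta=c|\ell'(0)|$, $Y=\phi/\sqrt\zeta$, and $y=|Y|$. After subtraction of a constant, $V=u/\zeta$ obeys
$$-\partial_tV=\operatorname{tr}\Phi(\operatorname{Hess}V)-(1+\tfrac\eta2)\,yV'+4V+f,\tag{7}$$
$$\Phi(w)=\frac{\ell(0)-\ell(w)}{|\ell'(0)|},\qquad f=\sum_jn_j\frac{\ell_j(\zeta\gamma_jy^2/2)-\ell_j(0)}{|\ell'(0)|}.$$
Primes on functions of $y$ denote $y$ derivatives. The Hessian has the eigenvalue $V''$ once and $V'/y$ with multiplicity $N-1$. Equation (7) is parabolic towards decreasing $t$.

The source $f$ is bounded and $|f''|\le C\gamma$. The function $\Phi$ is increasing, concave, and bounded above, with $\Phi(0)=0$ and $\Phi'(0)=1$. We fix $0<w_0<\omega_*/3$ such that
$$4w_0|\Phi''|\le1,\quad\text{and hence}\quad \tfrac12\le\Phi'\le\tfrac32,\qquad\text{on }[-2w_0,2w_0].$$
Below, $C$ and $\delta$ denote large and small positive constants that may change from line to line.

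A fixed dimensionful field moves along a characteristic, $dy/dt=-(1+\eta/2)y$. Along it,
$$\frac d{dt}\big(e^{4t}V\big)=-e^{4t}\big[\operatorname{tr}\Phi(\operatorname{Hess}V)+f\big].\tag{8}$$
Near a given $t_1$ we can remove the drift. With $a(t)=\exp[-\int_{t_1}^t(1+\eta/2)]$, the function $P(t,X)=V(t,aX)$ obeys
$$-\partial_tP=\operatorname{tr}\Phi(a^{-2}\operatorname{Hess}P)+4P+f.\tag{9}$$

### C. A maximum principle without initial data

An AF trajectory has no initial condition at a finite scale. We therefore use the following comparison principle.

**(MP)** *Let $\Omega$ be a closed ball or the exterior of an open ball, let $\psi(y)>0$, and let $K\ge0$. Suppose that $z/\psi$ is bounded above on $[t_0,\infty)\times\Omega$. If $\Omega$ is unbounded, suppose also that its positive part vanishes as $y\to\infty$, uniformly in $t$. Assume that $z\le K\psi$ on $\partial\Omega$, and that*
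$$-\partial_tz\le\tfrac12(K\psi-z)$$
*wherever $z/\psi$ has an interior spatial maximum larger than $K$. Then $z\le K\psi$.*

To see this, let $C>0$ bound $z/\psi$ and consider $Z=z/\psi-K-Ce^{-(t_1-t)/4}$ for $t_0\le t\le t_1$. A positive maximum of $Z$ would be spatially interior and have $t<t_1$. There
$$0\le-\partial_tZ\le\big(-\tfrac12+\tfrac14\big)Ce^{-(t_1-t)/4}<0.$$
So $Z\le0$, and we let $t_1\to\infty$.

For the weight $\psi=y^n$, such a maximum satisfies
$$z'=nz/y,\qquad z''\le n(n-1)z/y^2.\tag{10}$$

## IV. Large-field behavior of asymptotically free potentials

Let $V$ be an AF trajectory. We show that its behavior at large fields is controlled by its behavior at small fields and higher scales.

### A. Local convergence and growth

The functions $V-V(t,0)+\omega_*y^2/2$ are convex and converge pointwise to $\omega_*y^2/2$. Hence $V'\to0$ locally uniformly. Appendix A shows that a small slope implies a small curvature, so $\operatorname{Hess}V\to0$ locally uniformly. Finally,
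$$\partial_tV(t,0)=-4V(t,0)-N\Phi(m)\tag{11}$$
gives $V(t,0)\to0$.

Since $\Phi$ and $f$ are bounded above, Eq. (8) shows that $e^{4t}(V+C)$ is nondecreasing along characteristics. We use this in both directions. A characteristic through $(t,y)$ with $y>1$ reaches $y=1$ at a time $t_*$ with $e^{4(t_*-t)}\le y^5$. Followed back to $T$, it reaches a point with $y_T^2\le y^2e^{3(t-T)}$, where $V(T,y_T)\ge-C-\omega_*y_T^2/2$. Therefore
$$-C-Ce^{-t}y^2\le V(t,y)\le C(1+y)^5\qquad(t\ge T).\tag{12}$$
This constant depends on the trajectory. Exponentially growing potentials are already excluded at this point.

### B. Propagation of smallness

Put $R=20\sqrt N$ and
$$M(t_0)=\gamma(t_0)+\sup_{t\ge t_0,\;y\le R}|V''|.$$
This function is continuous and tends to zero. Adding a multiple of $e^{-4t}$ to $V$, we arrange $V(t_0,0)=0$. Equation (11) then gives $|V|\le CM(t_0)$ for $y\le R$ and $t\ge t_0$.

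We apply (MP) on $y\ge R$, with $\psi=y^6$ and $z=\pm V$. The growth hypothesis holds by Eq. (12).

For $z=V$, the inequality $\Phi(w)\le w$ and Eq. (10) give $\operatorname{tr}\Phi\le30Nz/y^2$ at a maximum.

For $z=-V$, the eigenvalues of $\operatorname{Hess}V$ at a maximum are at least $-30z/y^2$. By local convergence and Eq. (12), this exceeds $-w_0$ if $t_0$ is large. Hence $-\operatorname{tr}\Phi\le60Nz/y^2$. If $\operatorname{Hess}V\ge-w_0$ everywhere, the same bound holds for every $t_0$.

In both cases,
$$-\partial_tz\le\big(60N/y^2-2+3|\eta|\big)z+C\gamma y^2\le-z+CM(t_0)y^2,$$
so that $|V|\le CM(t_0)(1+y)^6$.

Let $\varepsilon=CM(t_0)$ be small. For $y\le\varepsilon^{-1/12}+4$ we have $|V|\le C\varepsilon^{1/2}$. The inequality
$$V(y\pm r)\ge V(y)\pm rV'(y)-\omega_*r^2/2$$
with $r=\varepsilon^{1/4}$ gives $|V'|\le C\varepsilon^{1/4}$ for $y\le\varepsilon^{-1/12}+3$. Appendix A now yields
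$$\gamma\le\varepsilon,\qquad|V|\le\varepsilon(1+y)^6,\qquad|\operatorname{Hess}V|\le w_0\qquad\text{for }t\ge t_0,\ y\le\varepsilon^{-1/12}+1.\tag{13}$$
The constant in $\varepsilon=CM(t_0)$ and the required smallness of $\varepsilon$ depend only on the flow equation.

## V. Higher-dimensional couplings

In this section we first use only the flow equation and Eq. (13). For later use we treat two cases together:

* (a) $D=V_1=V$ and $V_2=0$, with $d=\varepsilon$ and $F=f$.
* (b) $D=V_1-V_2$, where both solutions obey Eq. (13), with $|D|\le d(1+y)^6$ and $F=0$.

In both cases,
$$-\partial_tD=\Delta D-(1+\tfrac\eta2)Y\!\cdot\!\nabla D+4D+\operatorname{tr}(\alpha\operatorname{Hess}D)+F,\tag{14}$$
where $\alpha=\int_0^1\Phi'(\operatorname{Hess}V_2+\tau\operatorname{Hess}D)\,d\tau-1$. We write $\partial^n$ for any Cartesian derivative of order $n$, and put $L=\varepsilon^{-1/12}$.

Around any point with $y\le L$, Eq. (9) is uniformly parabolic and concave on a unit cylinder extending towards larger $t$. The Evans-Krylov theorem bounds a Hölder norm of the Hessian on a smaller cylinder, and Schauder estimates then bound all higher field derivatives [18]. Thus $D$ solves a linear equation with uniformly controlled coefficients. A second use of the Schauder estimates gives
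$$|\partial^nD|\le Cd(1+y)^6\quad(n\le10),\qquad|\partial^i\alpha|\le C\varepsilon(1+y)^6\quad(i\le8).$$
The bound on $\alpha$ follows from case (a). Taylor expansion of the $\ell_j$ also gives $|\partial^nf|\le C\varepsilon^3(1+y)^6$ for $5\le n\le8$.

Derivatives of order five and higher are damped by the flow. Indeed, $z=\pm\partial^nD$ obeys
$$-\partial_tz=\Delta z-(1+\tfrac\eta2)Y\!\cdot\!\nabla z+\big[4-n(1+\tfrac\eta2)\big]z\pm S_n,\qquad S_n=\partial^n[\operatorname{tr}(\alpha\operatorname{Hess}D)+F].$$
Take $\psi=e^{\theta y^2}$ with $0<\theta\le1/(8N)$. At a positive maximum of $z/\psi$ we have $\nabla z=2\theta Yz$ and $\Delta z\le(2\theta N+4\theta^2y^2)z$. For $n\ge5$ it follows that
$$-\partial_tz\le-\tfrac12z+|S_n|.$$
On the sphere $y=L$ we have $|z|\le C\varepsilon^2d\,\psi$, because $\psi(L)$ is exponentially large. We can therefore apply (MP) on the ball $y\le L$, and we do so twice.

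First let $5\le n\le8$. Then $|S_n|\le C\varepsilon d(1+y)^{12}$, and the choice $\theta=1/(16N)$ gives
$$|\partial^nD|\le C\varepsilon d\,e^{y^2/(16N)}.$$
For $3\le i\le6$, every term of $\partial^i\alpha$ is either at least quadratic in derivatives of $V_1,V_2$ or linear in a derivative of order $i+2\ge5$. Hence case (a) gives $|\partial^i\alpha|\le C\varepsilon^2e^{y^2/(16N)}$.

Now let $n=6$. Each product $\partial^i\alpha\,\partial^{8-i}D$ in $S_6$ contains an improved factor: the second if $i\le2$, and the first if $i\ge3$. Thus $|S_6|\le C\varepsilon^2d\,e^{y^2/(8N)}$, and the choice $\theta=1/(8N)$ gives
$$|\partial^6D|\le C\varepsilon^2d\,e^{y^2/(8N)}\qquad(t\ge t_0,\ y\le L).\tag{15}$$

To express this in terms of the renormalizable couplings, define
$$E(t)=\gamma(t)+\sup_{t'\ge t}\big(|m(t')|+|\lambda(t')|\big).$$
By Eq. (15), $V''=m+\frac32\zeta\lambda y^2+O(M^3)$ for $y\le R$. So $M\le CE+CM^3$, and the last term can be absorbed when $M$ is small. We arrive at
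$$M\le CE,\qquad \partial^6V=O(E^3)\ \text{on bounded sets},\qquad\partial_t\lambda=b\lambda^2+2\eta\lambda+s+O(E^3).\tag{16}$$

These estimates hold at large $t$ on every AF trajectory. If $\operatorname{Hess}V\ge-w_0$ everywhere, they hold on $y\le R$ whenever $E(t)\le\delta$, with constants independent of the trajectory. The reason is that $M$ is continuous and vanishes at infinity, while $M\le CE$ keeps it in the range where the argument applies.

Finally, an even function satisfies $y^{-1}V'(y)=\int_0^1V''(\tau y)\,d\tau$. Using this three times gives $u'''(\rho)=O(E^3)$ on bounded intervals.

## VI. Classification of the ultraviolet asymptotics

Write $m^*(t)$ and $\lambda^*(t)$ for the suprema of $|m|$ and $|\lambda|$ on $[t,\infty)$. They are locally Lipschitz, and they are attained because $m,\lambda\to0$. Throughout this section $t$ is large.

### A. The mass parameter

Let $G=\lambda^*+\gamma$, and suppose that $m^*(t)>KG(t)$ for a large constant $K$. At a time $t'\ge t$ where the supremum is attained, Eq. (5) gives $\partial_t|m|\le-|m|$. This forces $t'=t$.

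On the set $\{m^*>KG\}$ we therefore have $\partial_tm^*\le-m^*$, while Eq. (16) gives $-\partial_tG\le Cm^*(m^*+1/t)$. So $m^*-KG$ decreases wherever it is positive. It cannot stay positive forever, since $\gamma$ would then decay exponentially. Thus, eventually,
$$E\le C(\lambda^*+\gamma).\tag{17}$$

### B. The quartic coupling

Suppose that $\lambda^*(t)>K/t$, with $K$ large. At a time $t'\ge t$ where the supremum is attained, Eqs. (16) and (17) give $\partial_t\lambda\ge b\lambda^2/2$. This is compatible with a maximum of $|\lambda|$ only if $\lambda(t')<0$ and $t'=t$. Then
$$\partial_t(t\lambda^*)\le\lambda^*(1-bK/2)<0.$$
Hence $x=t\lambda$ is bounded and $E=O(1/t)$. Equation (16) becomes
$$t\,\partial_tx=Q(x)+o(1),\qquad Q(x)=bx^2+(1+2\eta_0)x+2c\sum_jn_j\gamma_{j0}^2.\tag{18}$$
At late times, a value with $Q\ne0$ can be crossed in only one direction. So $x$ converges. Its limit $x_\infty$ is a root of $Q$, since otherwise $|x|$ would grow like $\log t$.

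### C. Exclusion of negative roots

Assume $x_\infty<0$. For a fixed $R'\ge R$, Eqs. (11) and (16) give
$$tV(t,R')\le\tfrac18\zeta x_\infty R'^4+C(1+R'^2)+o(1),$$
with $C$ independent of $R'$. If $R'$ is large, then $z=V+y^3/t$ is negative at $y=R'$ at all late times. Using $\Phi(w)\le w$, we find
$$-\partial_tz\le\Delta z-(1+\tfrac\eta2)yz'+4z+\frac{Cy^2}t-\Big(1-\frac{3\eta}2-\frac1t\Big)\frac{y^3}t.$$
The last two terms have a negative sum for $y\ge R'$. Now (MP) with $\psi=y^6$ and $K=0$ gives $V\le-y^3/t$ for all $y\ge R'$. This contradicts $V''>-\omega_*$. Therefore $x_\infty\ge0$.

### D. The $\mathbb Z_2$-Yukawa-QCD model

For $C_h=0$, the only nonnegative root is $x_+=H\hat\lambda^+$, and the error in Eq. (18) is $O(1/t)$. Thus
$$\partial_t(x-x_+)=q(t)(x-x_+)+O(t^{-2})$$
with $q>0$. Integrating from infinity gives $x-x_+=O(1/t)$.

For $C_h>0$, the only nonnegative root is zero. Then $\lambda^*=o(1/t)$, and
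$$\partial_t\lambda=-s_0h^4\,(1+o(1))+o(\lambda^*/t).$$
Wherever $\lambda^*>8s_0th^4$, this implies $-\partial_t\log\lambda^*\le1/(2t)$. On the other hand, $-\partial_t\log(th^4)\ge1/t$. The inequality $\lambda^*>8s_0th^4$ would therefore persist and give $\lambda^*\ge\delta t^{-1/2}$, which is impossible. So $\lambda^*=O(th^4)$, and $\partial_t\lambda\sim-s_0h^4$ can be integrated.

In both cases $E=O(h^2)$, and integrating Eq. (5) determines $m$. We have proved the following.

**Theorem 1.** *On every AF trajectory of Eq. (3), with couplings obeying Eq. (4), the quartic coupling follows its one-loop equation up to $O(t^{-3})$, and $t\lambda$ converges to a nonnegative root of $Q$. If $Q$ has no such root, there is no AF trajectory.*

*In the $\mathbb Z_2$-Yukawa-QCD model, every AF trajectory has $u'''(t,\rho)=O(h^6)$ on bounded intervals of $\rho$, and*
$$\lambda=\hat\lambda^+h^2+O(h^4)\quad(C_h=0),\qquad\lambda\sim\frac{s_0\,t\,h^4}{2\nu-1}\quad(C_h>0),$$
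$$m=\frac{4N_c|\ell_F'(0)|\,h^2-3|\ell'(0)|\,\lambda}{64\pi^2}+O(h^2/t).$$

### E. Consequences for the quasi-fixed points

The new solutions of Ref. [5] have a minimum at a value of $\rho$ that stays finite. There, either $u''\propto h^{4P}$ with $P<1/2$, or $P=1/2$ and $u'''$ is of order $h^4$ or $h^2$. Each of these behaviors contradicts Theorem 1, for every regulator considered here. No smoothing of these potentials near the origin and no change at large fields can turn them into trajectories. Appendix B indicates why they nevertheless appear as QFPs.

The Landau-gauge flows with a gauged Higgs doublet also have the form (3), with $N=4$. For the pure $\mathrm{SU}(2)$ Higgs model, the one-loop coefficients [4] give $1+2\eta_0=16/43$ and $s>0$. All coefficients of $Q$ are then positive, and there is no AF trajectory.

For the $\mathrm{SU}(2)\times\mathrm{SU}(3)$ model of Ref. [6] with locked couplings, the only possible limit is the perturbative one, $\lambda/g_s^2\to(\sqrt{119402}-143)/342$. Both statements assume one-loop running of the gauge and Yukawa couplings and of $\eta$.

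## VII. Construction of the full trajectories

We return to $N=1$ and Eq. (1), so that $\eta\ge0$. The curvature $w=V''$ obeys
$$-\partial_tw=\Phi'(w)w''+\Phi''(w)w'^2-(1+\tfrac\eta2)yw'+(2-\eta)w+f''.\tag{19}$$
Conversely, an even solution of Eq. (19) and a solution of Eq. (11) define a solution of Eq. (7).

### A. Flows with a finite cutoff

We first remove the pole. Multiply $\Phi''$ by a smooth function with values in $[0,1]$ that equals one above $-w_0$ and zero below $-2w_0$. The modified $\Phi$ is unchanged above $-w_0$, and it has $\Phi'\le3/2$ everywhere. The modification will drop out in Sec. VII C.

Next we replace $h^2$ in the fermion loop by $\chi(t-\Lambda)h^2$, where $\chi$ falls smoothly from one to zero on $[0,1]$. For $t\ge\Lambda+1$ we take $w=m(t)$ independent of $y$, which is an exact solution.

Below $\Lambda+1$ we solve the Cauchy problem. In the variable $X$ it has no drift, and its source is smooth and bounded. The maximum principle bounds $w$ on $[T,\Lambda+1]$, so the equation is uniformly parabolic. It has a unique bounded smooth solution, which depends continuously on $m(\Lambda+1)$ [18].

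Apply (MP) to $z=\pm w$ on $y\ge R=20$, with $\psi=y^3$. The $\Phi''$ term is nonpositive for $z=w$. For $z=-w$ it is at most $9z/y^2$, because $|w\Phi''(w)|\le1$ when $w\le0$. At a maximum we thus have
$$-\partial_tz\le(18/y^2-1)z+Ch^2.$$
It follows that
$$|w|\le CM(t_0)(1+y)^3\qquad(t\ge t_0).\tag{20}$$
For small $M$ this implies Eq. (13). Consequently Eq. (16), with $s=-\chi^2s_0h^4$, holds whenever $E\le\delta$, uniformly in $\Lambda$.

### B. Tuning the mass and removing the cutoff

Consider the region
$$-\frac1{2bH}\le\hat\lambda\equiv\frac\lambda{h^2}\le2s_0H,\qquad|\hat m|\le K,\quad \hat m\equiv\frac m{h^2}.\tag{21}$$
As long as the solution has stayed in it at all larger $t$, and $T$ is large,
$$\partial_t\hat\lambda=\hat\lambda\,(b\lambda+2\eta+\vartheta/t)-\chi^2s_0h^2+O(h^4),$$
$$\partial_t\hat m=-(2-\eta-\vartheta/t)\hat m+c\big[3\hat\lambda\,\ell'(m)-4N_c\chi\,\ell_F'(0)\big].$$
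We choose $K$ as a bound for the last term when $|m|\le w_0$, and then take $T$ large.

On the lower boundary for $\hat\lambda$ we have $\partial_t\hat\lambda\le-1/(4bHt)+O(t^{-2})<0$. On the upper boundary, $\partial_t\hat\lambda\ge s_0H/t+O(t^{-2})>0$. A flow that starts at $\hat\lambda=0$ and runs towards smaller $t$ can reach neither. On $|\hat m|=K$ we have $\partial_t|\hat m|<0$, so there the flow exits transversally.

Let $\hat m(\Lambda+1)$ range over $[-K,K]$, and stop the flow when $|\hat m|=K$ or $t=T$. By transversality, the final value of $\hat m$ depends continuously on the initial one. It equals $\pm K$ at the two endpoints. Hence any $m_0$ with $|m_0|<Kh^2(T)$ is the value $m(T)$ of a solution that obeys Eq. (21) on all of $[T,\infty)$.

For these solutions, Eqs. (16) and (20) give
$$|w|\le Ch^2(1+y)^3,\tag{22}$$
uniformly in $\Lambda$. By interior estimates, a subsequence converges locally with its derivatives as $\Lambda\to\infty$. The limit solves the modified equation with $\chi=1$ and $m(T)=m_0$. It obeys Eqs. (16), (21), and (22).

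In the limit, $-1/(2t)\le b\lambda+2\eta\le C/t$ and $\lambda=O(1/t)$. We can therefore integrate Eq. (16) from infinity without a boundary term:
$$\lambda(t)=\int_t^\infty\!dt'\,\big[s_0h^4+O(h^6)\big]\exp\Big[-\!\int_t^{t'}(b\lambda+2\eta)\Big]\ge\delta\,t\,h^4(t).\tag{23}$$
The last step keeps only the interval $[t,2t]$.

### C. Global stability

Let $g=w''(t,0)=3\zeta\lambda$. Equations (16) and (23) show that $|\partial_tg|\le Cg/t$, and that $w\ge m+gy^2/4$ for $y\le R$.

For $y\ge R$ we compare $w$ with $w_-=m+g$. Equation (19) at $y=0$ gives
$$-\partial_tw_-=(2-\eta)w_-+f''(t,0)+[\Phi'(m)-2+\eta]g-\partial_tg.$$
The last two terms have a negative sum when $T$ is large. Moreover, $f''$ is a positive multiple of $\ell_F'(v)+2v\ell_F''(v)$ with $v=\zeta h^2y^2/2$. Convexity of $\ell_F$ thus gives $f''(t,y)\ge f''(t,0)$.

Put $z=w_--w$. At a positive maximum of $z/y^6$,
$$-\partial_tz\le\big[30\,\Phi'(w)+36\,z|\Phi''(w)|\big]\frac z{y^2}-4z.\tag{24}$$
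Where $\Phi''(w)\ne0$ we have $z\le3w_0$, so the bracket is at most $81<R^2$. Since $z\le0$ at $y=R$, (MP) gives $z\le0$ for $y\ge R$. Altogether,
$$w(t,y)\ge m(t)\ge-w_0\qquad\text{for all }y\text{ and }t\ge T.\tag{25}$$
The solution never enters the range where $\Phi$ was modified. It is an AF trajectory of the original equation.

The same argument applies at late times to any AF trajectory with $\inf w>-\omega_*$. Theorem 1 supplies Eq. (21) and the lower bound in Eq. (23). The bracket in Eq. (24) is still bounded, so it suffices to replace $R$ by a larger fixed radius. Such a trajectory therefore obeys Eq. (25) at late times.

### D. Uniqueness

Let $V_1,V_2$ be AF trajectories that obey Eqs. (21) and (25) on $[T,\infty)$, with $\lambda>0$ and the same $m(T)$. Put
$$D=V_1-V_2,\qquad d=\sup_{t\ge T,\;y\le R}|D''|.$$
Fix $t_0\ge T$ and normalize both potentials to vanish at $(t_0,0)$. We have $\Phi(V_1'')-\Phi(V_2'')=AD''$ with $0<A\le3/2$. The argument of Sec. IV B then gives $|D|\le Cd(1+y)^6$ for $t\ge t_0$. Equation (15), in case (b) with $\varepsilon=Ch^2(t_0)$, yields
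$$|\partial^6D(t_0,y)|\le Ch^4(t_0)\,d\qquad(y\le R).$$

Denote the differences of the couplings by $m_D$ and $\lambda_D$. Subtracting two copies of Eq. (6), we get
$$\partial_t\lambda_D=q(t)\lambda_D+O(h^4d),\qquad q\ge0.$$
Since $\lambda_D\to0$, it follows that $|\lambda_D|\le Cd\int_T^\infty h^4\le Cd/T$. Equation (5) gives
$$\partial_tm_D=-(2+O(h^2))\,m_D+O(|\lambda_D|),\qquad m_D(T)=0,$$
so $|m_D|\le Cd/T$. Taylor expansion of $D''$ now shows $d\le Cd/T$. For large $T$ this means $d=0$, and hence $D=0$.

### E. Asymptotics at large fields

Let $C_h=0$, so that $\eta=\eta_0/t$ with $\eta_0=N_cH/(8\pi^2)$. Follow the characteristic through $(t,y)$ until it reaches a fixed value $y_*\ge1$, at time $t_*$. Along it,
$$y(t')=y_*e^{t_*-t'}(t_*/t')^{\eta_0/2}.$$
Equations (22) and (25) give $|\Phi(w)+f|\le Ch^2y^3$ there. Integrating Eq. (8), with $t_*/t'\le1+t_*-t'$, we obtain
$$V(t,y)=\Big(\frac y{y_*}\Big)^4\Big(\frac t{t_*}\Big)^{2\eta_0}\Big[V(t_*,y_*)+O\big(y_*^3h^2(t_*)\big)\Big].$$
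By Theorem 1, $V(t_*,y_*)=h^2(t_*)[\zeta\hat\lambda^+y_*^4/8+O(y_*^2)+o(1)]$. We let $y\to\infty$, so that $t_*\sim\log y$, and then let $y_*\to\infty$. At fixed $t$ this gives
$$u(t,\rho)\sim\frac{\hat\lambda^+h^2(t)}2\,\rho^2\Big(\frac{2t}{\log\rho}\Big)^{1+2\eta_0}\qquad(\rho\to\infty).\tag{26}$$
For $N_c=3$ and $N_f=6$ the exponent is $25/21$. This is the form suggested by renormalization group improvement of the perturbative potential [19]. It differs from the pure power law of a QFP.

For $C_h>0$, Theorem 1 gives $m>0$ at late times, so $V$ is then convex by Eq. (25). Since $\Phi(w)+f$ is bounded, Eq. (8) keeps $V$ bounded below down to $t=T$.

We summarize this section.

**Theorem 2.** *Fix $N_c$ and $N_f$ in the window of Sec. II, a Yukawa trajectory (1), and threshold functions as in Sec. III. There is a constant $K$ such that the following holds for all sufficiently large $T$.*

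*(i) For every $m_0$ with $|m_0|<Kh^2(T)$, there is an AF trajectory on $[T,\infty)$ with*
$$m(T)=m_0,\qquad|m|\le Kh^2,\qquad0<\lambda\le2s_0Hh^2,\qquad u'+2\rho u''\ge m.$$
*It is unique up to a field-independent term.*

*(ii) Its potential is bounded below at every scale. For $C_h=0$ it obeys Eq. (26).*

*(iii) Every AF trajectory with $\inf(u'+2\rho u'')>-\omega_*$ coincides on $[T,\infty)$ with one of these solutions, once $T$ is large enough for that trajectory.*

## VIII. Conclusions

We have settled which AF trajectories the functional flow of the $\mathbb Z_2$-Yukawa-QCD model admits. The CEL solution extends to an exact and globally stable solution of the nonlinear equation. For a given running of the gauge and Yukawa couplings, the scalar sector adds one parameter, the mass. The further families suggested by the QFP method do not occur.

Two properties of the flow are responsible. The potential at large fields is inherited from small fields at higher scales, so no boundary condition can be chosen there. At small fields, the damping of higher derivatives forces the $\phi^6$ coupling to be of third order. It is then too small to alter the one-loop flow of the quartic coupling.

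These are theorems about Eq. (3), the truncation in which the new solutions were proposed, and not about the full quantum field theory. They do not cover field-dependent Yukawa couplings or wave function renormalizations, nor threshold effects that invalidate Eq. (4). Theorem 2(iii) also needs a uniform distance from the propagator pole, whereas Theorem 1 does not. Within this framework, a model that fails the one-loop conditions cannot be made asymptotically free by a choice of scalar potential.

## Appendix A: Small slope implies small curvature

Let $V$ solve Eq. (7), and suppose that $|V'|+|f'|\le\sigma/4$ for $t_1\le t\le t_1+2$ and $y\le y_1+2$. We show that
$$|\operatorname{Hess}V(t_1,y_1)|\le C\sigma$$
if $\sigma$ is small, with constants independent of $V$, $t_1$, and $y_1$. No prior bound on the Hessian is needed.

Let $x=|X|$ and $q=\partial_xP$. By Eq. (9),
$$-\partial_tq=A\,q_{xx}+(N-1)B\,\frac{q_x-q/x}x+S,$$
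$$A=a^{-2}\Phi'(q_x/a^2),\qquad B=a^{-2}\Phi'\big(q/(a^2x)\big).$$
Here $|q|,|S|\le\sigma$ and $e^{-3}\le a\le1$. Note that $B>0$, and that $A\ge1/2$ wherever $|q_x|\le e^{-6}w_0$.

*Bound on $q/x$.* For $t_2\in[t_1,t_1+1]$, consider
$$Z=\pm q-9\sigma(x-x^2/4)-\sigma(t-t_2)$$
on $[t_2,t_2+1]\times[0,1]$. It is nonpositive at $x=0$, at $x=1$, and at $t=t_2+1$. At a positive maximum we would have
$$\pm q_x=9\sigma(1-x/2)<\pm q/x,\qquad\pm q_{xx}\le-9\sigma/2.$$
This gives $0\le-\partial_tZ\le-9\sigma/4+2\sigma$, which is false. Thus $|q|\le9\sigma x$ for $t_1\le t\le t_1+1$, the case $x\ge1$ being trivial. This bounds $V'/y$ and gives $B\le2e^6$.

*Bound on $q_x$.* By continuity we may take $y_1>0$. Let $r=\theta\min(y_1,1)$, and rescale
$$x=y_1+r\xi,\qquad t=t_1+r^2\tau,\qquad p=q/r.$$
On $|\xi|\le1$ and $0\le\tau\le1$,
$$-\partial_\tau p=Ap_{\xi\xi}+\beta p_\xi+\tilde S,\qquad\beta=(N-1)Br/x,\quad\tilde S=rS-\beta q/x.$$
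Fix $\theta\le1/2$ so that $|\beta|\le1/48$. The first step gives $|p|,|\tilde S|\le\sigma'$ with $\sigma'=C\sigma$.

For $-1\le\xi'\le\xi\le1$ and $v=\xi-\xi'$, put
$$Z=\pm[p(\tau,\xi)-p(\tau,\xi')]-20\sigma'(v-v^2/4)-2\sigma'(\xi^2+\xi'^2+\tau).$$
This is nonpositive if $v=0$, $\xi=1$, $\xi'=-1$, or $\tau=1$. At a positive maximum, $|p_\xi|\le24\sigma'$ at both points, so $A\ge1/2$ at both. Also $\pm p_{\xi\xi}(\xi)\le-6\sigma'$ and $\mp p_{\xi\xi}(\xi')\le-6\sigma'$. Therefore
$$0\le-\partial_\tau Z\le-6\sigma'+\sigma'+2\sigma'+2\sigma'<0,$$
a contradiction. Hence $Z\le0$. Setting $\tau=\xi'=0$ and letting $\xi\downarrow0$ gives $|V''(t_1,y_1)|\le20\sigma'$.

## Appendix B: The singularity of the quasi-fixed points

This appendix is a formal weak-coupling computation. It is not used in the proofs.

Take $N=1$, $C_h=0$, and any $\lambda\propto h^2$. At order $h^2$, $V$ is a quartic polynomial. The correction $W$ of order $h^4$ obeys $W''-yW'+4W=\Pi$, where $\Pi$ is an even quartic polynomial. Its leading coefficient is $\zeta\mathcal D/8$, with
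$$\mathcal D=b\lambda^2+2\eta\lambda-s_0h^4-\partial_t\lambda.$$
Thus $\mathcal D$ measures the violation of Eq. (2).

The Hermite polynomial $y^4-6y^2+3$ solves the homogeneous equation. We integrate against it over $y>0$ with weight $e^{-y^2/2}$. For $W$ of polynomial growth, this gives
$$W'(0^+)=-\sqrt{\pi/2}\;\zeta\,\mathcal D.$$
On the half line, the equation can be solved for every value of $\lambda/h^2$. Unless Eq. (2) holds, however, the potential contains a term $-\sqrt\pi\,\zeta^{3/2}\mathcal D\sqrt\rho$. This is a cusp proportional to $|\phi|$, and sustaining it requires a point source at $\phi=0$ that the flow equation does not contain.

The cusp dominates $u''$ only for $\rho\lesssim h^{4/3}$. In the variable $h\rho$ of Ref. [5], the singular region therefore shrinks like $(h^2)^{7/6}$. The shooting analysis there found a shrinking singular region with a fitted exponent of about $1.08$. Although the region shrinks, the source keeps exactly the strength needed to change the running of $\lambda$ at leading order.
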